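\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\wA}{\widehat{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jb}{\langle\omega\rangle}

\begin{document}

\title[Vecchia approximation with boundedly many neighbours]
{Spectral accuracy of the Vecchia approximation with boundedly many neighbours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Vecchia approximation factors the inverse of an $N\times N$ kernel matrix
by predicting each data value from a set of earlier neighbours. We determine
when the number of neighbours can stay bounded as $N\to\infty$. For Mat\'ern
kernels with native space $H^s(\R^d)$, with any real $s>d/2$, and for
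quasi-uniform points in a bounded Lipschitz domain, a grouped Vecchia
approximation with $O(\rho^d)$ neighbours has relative spectral error
$O(\rho^{-\gamma})$ uniformly in $N$, provided that the local predictors are
hybrid interpolants reproducing polynomials of degree $\lfloor s\rfloor$. For
$d\ge2$ this degree is sharp. With a lower degree, or with no polynomial part,
the preconditioned matrix can have unbounded condition number for every fixed
$\rho$. The proof uses inf-sup conditions to compare Schur complements with
diagonal and block-diagonal matrices.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Large kernel matrices $A=(\phi(x,y))_{x,y\in X}$ arise in radial basis function
interpolation and as covariance matrices in spatial statistics. One of the most
widely used ways to handle them is the approximation of Vecchia
\cite{Vecchia,KG}. The $N$ points of $X$ are ordered, and the value at each point
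is predicted from the values at some nearby points that precede it. Treating the
prediction errors as uncorrelated leads to
\begin{equation}\label{vecchia}
 \wA^{-1}=L^T\Sigma^{-1}L .
\end{equation}
Here $L$ is a sparse unit lower triangular matrix holding the prediction weights,
and $\Sigma$ holds the error covariances. The matrix $\Sigma$ is diagonal, or block
diagonal if the points are predicted in groups. In linear algebra the same
construction is called a factorized sparse approximate inverse \cite{KY}, and it is
closely related to the approximate cardinal function preconditioners of
\cite{BCM,FGP}.

In practice the number of neighbours is fixed at a few dozen, whatever the size of
$N$. The recent solver of Geoga and O'Neil \cite{GO}, for example, uses $30$ or
$50$. The available theory, however, needs this number to grow. Sch\"afer, Katzfuss
and Owhadi \cite{SKO}, building on \cite{SSO}, showed that
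$O(\log^d(N/\varepsilon))$ neighbours give Kullback--Leibler error at most
$\varepsilon$ when the points are homogeneously distributed and $\phi$ is the
Green's function of an elliptic Dirichlet problem of integer order. Their argument
rests on exponential decay of the exact Cholesky factor. It does not cover Mat\'ern
kernels of fractional order, nor the usual situation in which the data end at a
boundary where no condition is imposed on the kernel. Szab\'o and Zhu \cite{SZ} use
neighbour sets of bounded size to obtain posterior contraction rates, which is a
different question from comparing $\wA$ with $A$. To our knowledge it has remained
open whether a number of neighbours independent of $N$ can make $\wA$ spectrally
equivalent to $A$.

In this paper we answer that question for a grouped, coarse-to-fine ordering of the
kind used in \cite{Guinness,SKO}. The answer depends on the degree $k$ of the
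polynomials that the local predictors are required to reproduce. If
$k\ge\lfloor s\rfloor$, where $H^s(\R^d)$ is the native space, then for every
$\varepsilon>0$ a number of neighbours independent of $N$ gives
\[
 (1-\varepsilon)\wA\le A\le(1+\varepsilon)\wA .
\]
This is Theorem~\ref{main}, and it holds for every real $s>d/2$. If $d\ge2$ and
$k<\lfloor s\rfloor$, no fixed neighbourhood size is enough (Theorem~\ref{lower}).
In particular the ordinary unconstrained predictor fails.

Le Gia, Sloan and Wathen \cite{LSW} studied hybrid
interpolation by radial basis functions and polynomials on the sphere, and turned
the inf-sup condition of \cite{SW} into the spectral equivalence of a Schur
complement with a diagonal matrix, and hence into a block-diagonal preconditioner.
We make a similar comparison at every scale, with such hybrid interpolants as the local
predictors. An inf-sup condition for the polynomial constraint makes the Schur
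complement of each elimination step equivalent to a diagonal matrix. A second
inf-sup condition, in a pair of shifted Sobolev norms, then lets us approximate it
by a locally computed block-diagonal matrix with constants close to $1$. No
exponential decay is needed. Predictors with polynomial constraints are not new:
they appear in \cite{BCM,FGP} to match a conditionally positive definite kernel, and
in \cite{SCW} to remove an unknown mean. Here they are imposed although the kernel
is positive definite and there is no mean to remove.

Section~\ref{form} defines the approximation. Section~\ref{sec_infsup} contains the
two inf-sup conditions and the estimate for the Schur complement. The main result is
derived in Section~\ref{sec_prec}, examples of failure for lower degrees are
constructed in Section~\ref{sec_ex}, and Section~\ref{concl} concludes.

\section{Problem formulation}\label{form}

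Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, let $s>d/2$, and write
$\jb=(1+|\omega|^2)^{1/2}$. The kernel is
\[
 \phi(x,y)=(2\pi)^{-d}\int_{\R^d}a(\omega)e^{i\omega\cdot(x-y)}\,d\omega ,
\]
where $a$ is an even $C^1$ function with
\begin{equation}\label{symbol}
 c_a\jb^{-2s}\le a(\omega)\le C_a\jb^{-2s},\qquad
 |\nabla a(\omega)|\le C_a\jb^{-2s-1}
\end{equation}
for positive constants $c_a,C_a$. This includes every Mat\'ern kernel, isotropic or
not, the smoothness parameter being $\nu=s-d/2$.

For a finite set $Y$ and $c\in\C^Y$ we put $\delta_c=\sum_{y\in Y}c_y\delta_y$, where
$\delta_y$ is evaluation at $y$, and we denote the space of these functionals by
$\M(Y)$. With the unitary Fourier transform, define
\[
 \ip{\mu}{\mu'}_\phi=\int_{\R^d}a\,\widehat\mu\,\overline{\widehat{\mu'}}\,d\omega .
\]
Then $\|\delta_c\|_\phi^2=c^*Ac$ for $c\in\C^X$.

Let $h_j=2^{-j}$. We assume that $X_0\subset X_1\subset\dots\subset X_J=X\subset\Omega$
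and that, for some $\tau>0$ and all $j$,
\begin{equation}\label{nets}
 \sup_{x\in\Omega}\operatorname{dist}(x,X_j)\le h_j,\qquad
 |x-y|\ge\tau h_j\quad\text{for distinct }x,y\in X_j .
\end{equation}
Every quasi-uniform set with mesh norm at most $1$ has such a hierarchy, with $\tau$
depending only on its mesh ratio. One takes $J$ as large as the first condition
allows, and lets $X_j$ be a maximal $h_j/2$-separated subset of $X_{j+1}$. Sorting the
points into grid cells does this in $O(N)$ operations. Note that $N\asymp h_J^{-d}$.

The approximation has two parameters, a degree $k\ge-1$ and a neighbourhood size
$\rho=2^m$. We write $\Pol_k$ for the polynomials of degree at most $k$, with
$\Pol_{-1}=\{0\}$. Two integers $j_0$ and $m_0$ will be supplied by
Lemma~\ref{norming}, applied with degree $\max\{k,\lfloor s\rfloor\}$, and we assume
$m>m_0$. Unless stated otherwise, constants depend only on
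$\Omega,s,k,\tau,c_a,C_a$, and never on $N$ or $\rho$.

The first group of points is $X_{j_0+m}$, or all of $X$ if $J\le j_0+m$. On each level
$j>j_0+m$ we put $D=\rho h_j$ and tile $\R^d$ by the cubes $K=D(n+[0,1)^d)$,
$n\in\Z^d$. The \emph{colour} of $K$ is $n \bmod 3$, and its \emph{group} is
\[
 Z_K=(X_j\setminus X_{j-1})\cap K .
\]
Groups are ordered by level, within a level by colour, and otherwise arbitrarily. The
\emph{neighbour set} $Y_K$ consists of the points of earlier groups that lie in the
concentric cube $3K$. For a given level and colour, the cubes $3K$ are disjoint.

Given $c\in\C^{Z_K}$, we call a functional $\delta_c-\delta_w$ with $w\in\C^{Y_K}$
\emph{admissible} if it vanishes on $\Pol_k$. Let $\psi_K(c)$ be the admissible
functional of least norm $\|\cdot\|_\phi$. Its weights solve the saddle-point system
\begin{equation}\label{saddle}
 \begin{bmatrix}A_{Y_K,Y_K}&Q_{Y_K}\\ Q_{Y_K}^T&0\end{bmatrix}
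 \begin{bmatrix}w\\ \beta\end{bmatrix}
 =\begin{bmatrix}A_{Y_K,Z_K}\,c\\ Q_{Z_K}^Tc\end{bmatrix},
\end{equation}
where $Q_Y$ holds the values on $Y$ of a basis of $\Pol_k$. Thus $\psi_K(c)$ measures
the error on $Z_K$ of hybrid interpolation on $Y_K$. For the first group we set
$\psi(c)=\delta_c$, and for an empty group $\psi_K=0$. The choice $k=-1$ gives the
ordinary grouped Vecchia approximation.

For $x\in Z_K$, let row $x$ of $L$ contain the coefficients of $\psi_K(e_x)$, where
$e_x$ is the unit vector at $x$. Let $\Sigma$ be the block-diagonal part of $LAL^T$,
with one block for each group, and define $\wA$ by \eqref{vecchia}. If $c_K$ is the
restriction of $c\in\R^X$ to a group, then
\begin{equation}\label{forms}
 c^TLAL^Tc=\Big\|\sum_K\psi_K(c_K)\Big\|_\phi^2,\qquad
 c^T\Sigma c=\sum_K\|\psi_K(c_K)\|_\phi^2 ,
\end{equation}
where the sums include the first group. Our task is to compare these two quantities.

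By \eqref{nets}, each group and each neighbour set has $O(\rho^d)$ points, and there
are $O(1+N\rho^{-d})$ non-empty groups. Hence $L$ and $\Sigma$ have $O(N\rho^d)$
non-zero entries and can be computed with $O(N\rho^{2d})$ arithmetic operations and
kernel evaluations.

\section{Inf-sup conditions, and the Schur complement}\label{sec_infsup}

In this section and the next we assume $k\ge\lfloor s\rfloor$, that is, $k+1>s$. Fix
$t_0\in(0,1]$ with $s-t_0>d/2$ and $s+t_0\le k+1$. The letter $\sigma$ will denote any
number in $[s-t_0,s+t_0]$.

We begin with the inf-sup condition for the constraint in \eqref{saddle}, written as a
norming inequality. The argument is the standard one of \cite{JSW} and
\cite[Chapter~3]{Wendland}.

\begin{lemma}\label{norming}
There are constants $C_1\ge4\sqrt d$, $C$ and $j_0\ge0$ such that, for $j\ge j_0$,
$z\in\Omega$ and $B=B(z,C_1h_j)$,
\[
 \sup_B|p|\le C\max_{X_j\cap B}|p|\qquad\text{for all }p\in\Pol_k .
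\]
\end{lemma}

\begin{proof}
Since $\Omega$ is Lipschitz, there are $b,r_0>0$ such that $\Omega\cap B(z,r)$ contains
a ball $B(z',2br)$ whenever $r\le r_0$. Let $M=\sup_{B(z',br)}|p|$. By scaling and
equivalence of norms, $|p|+r|\nabla p|\le C'M$ on $B(z,r)$, with $C'=C'(d,k,b)$. Take
$C_1=\max\{2C',1/b,4\sqrt d\}$ and $r=C_1h_j$, and choose $j_0$ with
$C_1h_{j_0}\le r_0$. Every point of $B(z',br)$ is within $h_j$ of $X_j\cap B$, so
$M\le\max_{X_j\cap B}|p|+M/2$.
\end{proof}

We let $m_0$ be the least integer with $2^{m_0}>4C_1$. If $Z_K$ is a non-empty group of
level $j$, then $Y_K$ contains one of the sets in Lemma~\ref{norming} for the level
$j-m+m_0$. Consequently \eqref{saddle} is uniquely solvable.

For $r\in\R$ and $0<\lambda\le1$ we use the scaled Sobolev norms
\[
 \|f\|_{r,\lambda}^2=\int_{\R^d}(\lambda^{-2}+|\omega|^2)^r|\widehat f|^2\,d\omega,
 \qquad \|f\|_r=\|f\|_{r,1}.
\]
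The norms of orders $r$ and $-r$ are dual, and $\|\mu\|_\phi\asymp\|\mu\|_{-s}$. The
norm $\|\mu\|_{-\sigma,\lambda}$ increases with $\lambda$, and
$\|f\|_{r,\lambda}\le\lambda^{r'-r}\|f\|_{r',\lambda}$ for $r\le r'$.

We shall need some standard facts, all of which reduce to $\lambda=1$ by scaling. If
$|\partial^\alpha\theta|\le C\lambda^{-|\alpha|}$ for $|\alpha|\le k+1$, then
multiplication by $\theta$ is uniformly bounded in $\|\cdot\|_{\pm\sigma,\lambda}$, by
the Leibniz rule, interpolation and duality. Next let $Y$ be $\tau\lambda$-separated,
and let $\varphi$ be a smooth function supported in $B(0,\tau/2)$ with $\varphi(0)=1$.
The local Sobolev embedding and the disjointness of supports give, respectively,
\begin{equation}\label{sample}
 \big|f|_Y\big|\le C\lambda^{\sigma-d/2}\|f\|_{\sigma,\lambda},\qquad
 \Big\|\sum_{y\in Y}c_y\varphi\Big(\frac{\cdot-y}{\lambda}\Big)\Big\|_{\sigma,\lambda}
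 \le C\lambda^{d/2-\sigma}|c|,
\end{equation}
where $|\cdot|$ is the Euclidean norm. By duality,
\begin{equation}\label{coef}
 \|\delta_c\|_{-\sigma,\lambda}\asymp\lambda^{\sigma-d/2}|c|,\qquad c\in\C^Y .
\end{equation}
Splitting the Fourier integral at $|\omega|=1/\lambda$, and using \eqref{coef} for the
outer part, we also obtain the inverse inequality
\begin{equation}\label{inverse}
 \|\mu\|_{-s+t}\le C\lambda^{-t}\|\mu\|_{-s},\qquad \mu\in\M(Y),\quad 0\le t\le t_0 .
\end{equation}

Lemma~\ref{norming} provides a quasi-interpolant on each level $j\ge j_0$. Take a smooth
partition of unity $\chi_n(x)=\chi(x/h_j-n)$, $n\in\Z^d$, with $\chi$ supported in
$[-1,1]^d$, and retain only those $\chi_n$ whose support meets $\Omega$, in a point
$z_n$ say. Let $p_nf\in\Pol_k$ be the least squares fit to $f$ on
$X_j\cap B(z_n,C_1h_j)$, and put
\[
 V_jf=\sum_n\chi_n\,p_nf,\qquad R_jf=\sum_n\chi_n\,(f-p_nf).
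\]
Then $R_j$ vanishes on $\Pol_k$, and $R_jf=f-V_jf$ on $\Omega$. The value $V_jf(x)$
depends only on the values of $f$ at points of $X_j$ within distance $2C_1h_j$ of $x$.
For an operator $R$ on functions we write $(R^*\mu)(f)=\mu(Rf)$.

\begin{lemma}\label{remainder}
For $j\ge j_0$ we have $\|R_jf\|_{\sigma,h_j}\le C\|f\|_\sigma$, and hence
$\|R_j^*\mu\|_{-\sigma}\le C\|\mu\|_{-\sigma,h_j}$.
\end{lemma}

\begin{proof}
Write $h=h_j$. Lemma~\ref{norming} gives
$\|V_jf\|_{k+1,h}\le Ch^{d/2-k-1}\big|f|_{X_j}\big|$. Together with \eqref{sample} and
the bound for multiplication by $\sum_n\chi_n$, this shows that
$\|R_jf\|_{\sigma,h}\le C\|f\|_{\sigma,h}$. Since $k+1>d/2$, the Bramble--Hilbert lemma
on the balls $B(z_n,C_1h)$, which have bounded overlap, gives
$\|R_jf\|_{k+1,h}\le C\|f\|_{k+1}$. Now write $f=f_1+f_2$, where $f_1$ contains the
frequencies $|\omega|\le1/h$. Then
\[
 \|R_jf\|_{\sigma,h}\le Ch^{k+1-\sigma}\|f_1\|_{k+1}+C\|f_2\|_{\sigma,h}
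 \le C\|f\|_\sigma . \qedhere
\]
\end{proof}

The second inf-sup condition concerns the $\phi$-orthogonal projection $P_Y$ onto
$\M(Y)$. Its proof is an instance of Shneiberg's perturbation argument
\cite{Shneiberg}. We use Stein's theorem \cite[Chapter~VI]{SteinE} that a bounded
Lipschitz domain has a single linear extension operator $\mathcal E$ which is bounded
from $H^r(\Omega)$ to $H^r(\R^d)$ for every integer $r\ge0$. By interpolation,
$f\mapsto\mathcal E(f|_\Omega)$ is bounded on $H^\sigma(\R^d)$.

\begin{lemma}\label{shift}
There are $t\in(0,t_0]$ and $\gamma_1>0$ such that, whenever $j>j_0$ and
$X_{j-1}\subset Y\subset X_j$,
\begin{equation}\label{infsup}
 \inf_{\mu\in\M(Y)\setminus\{0\}}\ \sup_{\mu'\in\M(Y)\setminus\{0\}}
 \frac{|\ip{\mu}{\mu'}_\phi|}{\|\mu\|_{-s-t}\,\|\mu'\|_{-s+t}}\ge\gamma_1 .
\end{equation}
Consequently $\|P_Y\mu\|_{-s-t}\le C\|\mu\|_{-s-t}$ for all $\mu\in H^{-s}(\R^d)$.
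\end{lemma}

\begin{proof}
Define
\[
 If=\mathcal E\big((f-R_{j-1}f)|_\Omega\big)
 +\sum_{y\in Y}(R_{j-1}f)(y)\,\varphi\Big(\frac{\cdot-y}{h_j}\Big).
\]
This function depends only on $f|_Y$ and agrees with $f$ on $Y$. By
Lemma~\ref{remainder} and \eqref{sample}, $I$ is bounded on $H^\sigma$, uniformly in
$\sigma$, $j$ and $Y$. Hence $\Pi=I^*$ is a uniformly bounded projection of
$H^{-\sigma}$ onto $\M(Y)$.

For $z\in\C$ let $W_z$ be the Fourier multiplier with symbol
$a(\omega)^{1/2}\jb^{-z}$. It maps $H^{-s-\operatorname{Re}z}$ isomorphically onto
$L_2$, with bounds independent of $z$. The finite-rank operators
$\Pi(z)=W_z\Pi W_z^{-1}$ on $L_2$ are therefore uniformly bounded and holomorphic in
the strip $|\operatorname{Re}z|<t_0$. By Cauchy's estimate we can choose $t>0$,
independently of $j$ and $Y$, so that $\|\Pi(t)-\Pi(-t)\|\le1/2$.

Given $\mu\in\M(Y)$, put $u=W_t\mu$ and $\mu'=\Pi W_{-t}^{-1}u\in\M(Y)$. Then
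$\Pi(t)u=u$ and $W_{-t}\mu'=\Pi(-t)u$, so that
$\|W_{-t}\mu'-u\|_{L_2}\le\frac12\|u\|_{L_2}$. It follows that
\[
 |\ip{\mu}{\mu'}_\phi|=|(u,W_{-t}\mu')_{L_2}|\ge\tfrac12\|u\|_{L_2}^2,\qquad
 \|W_{-t}\mu'\|_{L_2}\le\tfrac32\|u\|_{L_2},
\]
which is \eqref{infsup}. For the last assertion, apply \eqref{infsup} to $P_Y\mu$ and
use $|\ip{P_Y\mu}{\mu'}_\phi|=|\ip{\mu}{\mu'}_\phi|\le C\|\mu\|_{-s-t}\|\mu'\|_{-s+t}$.
\end{proof}

From now on $t$ has the value given by Lemma~\ref{shift}. By a \emph{stage} we mean the
union $Z$ of the groups of one level $j>j_0+m$ and one colour. Let $Y$ be the set of all
points that precede the stage, so that $X_{j-1}\subset Y\subset X_j$. The exact
prediction error for the stage is
\[
 E(c)=\delta_c-P_Y\delta_c,\qquad c\in\C^Z,
\]
and $\|E(c)\|_\phi^2=c^*Sc$, where
\[
 S=A_{Z,Z}-A_{Z,Y}A_{Y,Y}^{-1}A_{Y,Z}
\]
is the Schur complement. Consider $\psi^0=R_{j-1}^*\delta_c$. It differs from $\delta_c$
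by an element of $\M(Y)$, so $E(c)=\psi^0-P_Y\psi^0$. Lemma~\ref{remainder} and
\eqref{coef} give $\|\psi^0\|_{-\sigma}\le Ch_j^{\sigma-d/2}|c|$. Taking $\sigma=s$, and
then $\sigma=s+t$ together with Lemma~\ref{shift}, we find
\[
 \|E(c)\|_\phi\le Ch_j^{s-d/2}|c|,\qquad \|E(c)\|_{-s-t}\le Ch_j^{s+t-d/2}|c| .
\]
On the other hand, $E(c)$ lies in $\M(X_j)$ and has the coefficients $c$ on $Z$. Hence
\eqref{coef} gives $\|E(c)\|_{-s}\ge\|E(c)\|_{-s,h_j}\ge C^{-1}h_j^{s-d/2}|c|$. We have
proved the following.

\begin{theorem}\label{schur}
For every stage of level $j$, the Schur complement $S$ is spectrally equivalent to
$h_j^{2s-d}$ times the identity, and
\begin{equation}\label{highfreq}
 \|E(c)\|_{-s-t}\le Ch_j^{\,t}\,\|E(c)\|_\phi\qquad\text{for all }c\in\C^Z .
\end{equation}
\end{theorem}

A counterpart of the first assertion, for Dirichlet problems of integer order, is used
in \cite{SSO}. The second assertion says that the exact prediction errors have little
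low-frequency content. It will take the place of exponential decay.

\section{Preconditioning}\label{sec_prec}

We now compare the local errors $\psi_K$ with the exact errors, first within one stage
and then over all stages. Fix a stage of level $j$, and write
\[
 h=h_j,\qquad D=\rho h,\qquad j'=j-m+m_0,\qquad H=h_{j'}=2^{-m_0}D,\qquad
 \eta=\rho^{-t/2}.
\]
Note that $j_0\le j'<j$ and $D\le1$.

We cannot localise a functional simply by multiplying it by a cut-off function $\theta$,
because the product need not vanish on polynomials. We correct the product on the coarse
set $X_{j'}$ by defining
\[
 T_\theta\mu=R_{j'}^*(\theta\mu)=\theta\mu-V_{j'}^*(\theta\mu),\qquad\mu\in\M(X_j).
\]
Then $T_\theta\mu$ vanishes on $\Pol_k$. The correction $V_{j'}^*(\theta\mu)$ lies in
$\M(X_{j'})\subset\M(Y)$, and is supported within distance $2C_1H<D/2$ of the support of
$\theta\mu$. If $|\partial^\alpha\theta|\le CD^{-|\alpha|}$ for $|\alpha|\le k+1$, then
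Lemma~\ref{remainder} gives
\begin{equation}\label{Tbound}
 \|T_\theta\mu\|_{-\sigma}\le C\|\theta\mu\|_{-\sigma,H}\le C\|\mu\|_{-\sigma}.
\end{equation}

Let $\vartheta$ be a real smooth function equal to $1$ on $[0,1]^d$ and supported in
$[-\frac12,\frac32]^d$. The cubes having the level and colour of our stage are
$K=D(n_0+3n_K+[0,1)^d)$, where $n_0$ is fixed and $n_K$ runs through $\Z^d$. For these
cubes, and for $\xi\in[-\pi,\pi]^d$, put
\[
 \theta_K(x)=\vartheta(x/D-n_0-3n_K),\qquad
 \theta_\xi=\sum_Ke^{i\xi\cdot n_K}\theta_K,\qquad T_\xi=T_{\theta_\xi}.
\]
Then $\overline{\theta_\xi}=\theta_{-\xi}$. By the Poisson summation formula,
\begin{equation}\label{poisson}
 \theta_\xi(x)=\sum_{l\in\Z^d}b_l\,e^{i\zeta_l\cdot x},\qquad
 \zeta_l=\frac{\xi+2\pi l}{3D},
\end{equation}
where $|b_l|$ decays faster than any power of $|l|$, uniformly in $\xi$ and $D$.

\begin{lemma}\label{commute}
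For $E=E(c)$, $\mu\in\M(X_j)$ and $\xi\in[-\pi,\pi]^d$,
\[
 \big|\ip{T_\xi E}{\mu}_\phi-\ip{E}{T_{-\xi}\mu}_\phi\big|
 \le C\eta\,\|E\|_\phi\|\mu\|_\phi .
\]
\end{lemma}

\begin{proof}
Let $\lambda=(hH)^{1/2}$, so that $h/\lambda=\lambda/H\le C\rho^{-1/2}$. Choose a smooth
function $g$ with $0\le g\le1$ that vanishes for $|\omega|\le1$ and equals $1$ for
$|\omega|\ge2$. Let $[\cdot,\cdot]$ be the form obtained from $\ip{\cdot}{\cdot}_\phi$ by
replacing $a$ with $a_\lambda(\omega)=a(\omega)g(\lambda\omega)$. With
$v(\omega)=(\lambda^{-2}+|\omega|^2)^{1/2}$, assumption \eqref{symbol} gives
\[
 0\le a_\lambda\le Cv^{-2s},\qquad |\nabla a_\lambda|\le C\lambda v^{-2s}.
\]
In particular $|[\mu_1,\mu_2]|\le C\|\mu_1\|_{-s,\lambda}\|\mu_2\|_{-s,\lambda}$. We need
three estimates.

First, $\jb\le C/\lambda$ on the support of $a-a_\lambda$, so
\begin{equation}\label{e1}
 \big|\ip{\mu_1}{\mu_2}_\phi-[\mu_1,\mu_2]\big|
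 \le C\lambda^{-t}\|\mu_1\|_{-s-t}\|\mu_2\|_{-s}.
\end{equation}

Second, for $\mu_1\in\M(X_j)$ the functional $\mu_0=\theta_\xi\mu_1-T_\xi\mu_1$ lies in
$\M(X_{j'})$, and $\|\mu_0\|_{-s,H}\le C\|\mu_1\|_{-s}$ by \eqref{Tbound}. Applying
\eqref{coef} on $X_{j'}$ with $\sigma=s-t$ and with $\sigma=s$, we obtain
\begin{equation}\label{e2}
 \|\mu_0\|_{-s,\lambda}\le\lambda^t\|\mu_0\|_{-s+t,H}
 \le C(\lambda/H)^t\|\mu_1\|_{-s}.
\end{equation}

Third, for $\zeta\in\R^d$ we have
\[
 [e^{i\zeta\cdot x}\mu_1,\mu_2]-[\mu_1,e^{-i\zeta\cdot x}\mu_2]
 =\int\big(a_\lambda(\omega)-a_\lambda(\omega-\zeta)\big)\,
 \widehat{\mu_1}(\omega-\zeta)\,\overline{\widehat{\mu_2}(\omega)}\,d\omega .
\]
Since $v(\omega)\le(1+\lambda|\omega-\omega'|)\,v(\omega')$ for all $\omega,\omega'$, the
mean value theorem gives
\[
 |a_\lambda(\omega)-a_\lambda(\omega-\zeta)|
 \le C\lambda|\zeta|(1+\lambda|\zeta|)^{2s}\,v(\omega-\zeta)^{-s}v(\omega)^{-s}.
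\]
Using the Cauchy--Schwarz inequality and summing over the terms of \eqref{poisson}, we
find
\begin{equation}\label{e3}
 \big|[\theta_\xi\mu_1,\mu_2]-[\mu_1,\theta_{-\xi}\mu_2]\big|
 \le C(\lambda/D)\|\mu_1\|_{-s}\|\mu_2\|_{-s}.
\end{equation}

Now consider the six numbers
\[
 \ip{T_\xi E}{\mu}_\phi,\quad [T_\xi E,\mu],\quad [\theta_\xi E,\mu],\quad
 [E,\theta_{-\xi}\mu],\quad [E,T_{-\xi}\mu],\quad \ip{E}{T_{-\xi}\mu}_\phi .
\]
Of the five consecutive differences, the first and last are at most
$C(h/\lambda)^t\|E\|_\phi\|\mu\|_\phi$ by \eqref{e1}, \eqref{Tbound} and
\eqref{highfreq}. The second and fourth are at most
$C(\lambda/H)^t\|E\|_\phi\|\mu\|_\phi$ by \eqref{e2}. The third is bounded by
\eqref{e3}. Each is therefore at most $C\eta\|E\|_\phi\|\mu\|_\phi$.
\end{proof}

Fix $c\in\C^Z$, and write $E=E(c)$ and $e=\|E\|_\phi$. We regard each $c_K$ as a vector
on $Z$ by extending it by zero, and we put $c^\xi=\sum_Ke^{i\xi\cdot n_K}c_K$. The
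functional $T_\xi E$ lies in $\M(Y\cup Z)$ and has the coefficients $c^\xi$ on $Z$. Hence
\[
 T_\xi E-E(c^\xi)=P_YT_\xi E .
\]
Take $\mu=P_YT_\xi E$ in Lemma~\ref{commute}. Then $T_{-\xi}\mu$ lies in $\M(Y)$ and is
orthogonal to $E$, so that
\begin{equation}\label{near}
 \|T_\xi E-E(c^\xi)\|_\phi\le C\eta e .
\end{equation}
Next take $\mu=E(c^\xi)$. Both $T_\xi E-E(c^\xi)$ and $T_{-\xi}E(c^\xi)-E$ lie in
$\M(Y)$, so the two inner products in the lemma are $\|E(c^\xi)\|_\phi^2$ and $e^2$. It
follows that $\big|\|E(c^\xi)\|_\phi-e\big|\le C\eta e$. The mean of
$\|E(c^\xi)\|_\phi^2$ over $\xi\in[-\pi,\pi]^d$ is $\sum_K\|E(c_K)\|_\phi^2$, and thus
\begin{equation}\label{blockdiag}
 \Big|\sum_K\|E(c_K)\|_\phi^2-e^2\Big|\le C\eta e^2 .
\end{equation}
In other words, $S$ agrees with its block-diagonal part up to a relative error
$O(\eta)$.

To pass to the locally computed functionals $\psi_K=\psi_K(c_K)$, put
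$\widetilde\psi_K=T_{\theta_K}E$. This functional is supported in $Z_K\cup Y_K$, has the
coefficients $c_K$ on $Z_K$, and vanishes on $\Pol_k$. It is therefore admissible.
Writing $r_K=\widetilde\psi_K-\psi_K$, we have by the minimality of $\psi_K$ and of
$E(c_K)$ that
\[
 \|\widetilde\psi_K\|_\phi^2=\|\psi_K\|_\phi^2+\|r_K\|_\phi^2,\qquad
 \|\psi_K\|_\phi\ge\|E(c_K)\|_\phi .
\]
Moreover $T_\xi E=\sum_Ke^{i\xi\cdot n_K}\widetilde\psi_K$, and by \eqref{near} and
orthogonality $\|T_\xi E\|_\phi^2\le\|E(c^\xi)\|_\phi^2+C\eta^2e^2$. Taking the mean over
$\xi$ gives
\[
 \sum_K\|\widetilde\psi_K\|_\phi^2\le\sum_K\|E(c_K)\|_\phi^2+C\eta^2e^2 .
\]
Combining these relations with \eqref{blockdiag}, we conclude that
\begin{equation}\label{local}
 \sum_K\|r_K\|_\phi^2\le C\eta^2e^2,\qquad
 \Big|\sum_K\|\psi_K\|_\phi^2-e^2\Big|\le C\eta e^2 .
\end{equation}

Each $r_K$ is supported in $3K$ and vanishes on $\Pol_k$. It is the polynomial constraint
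in \eqref{saddle} that prevents these small errors from accumulating, as the next lemma
shows.

\begin{lemma}\label{atoms}
For $s\le\sigma\le s+t_0$,
\[
 \Big\|\sum_Kr_K\Big\|_{-\sigma}\le CD^{\sigma-s}\Big(\sum_K\|r_K\|_{-s}^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\chi_K$ be a smooth cut-off at scale $D$, equal to $1$ on $3K$ and supported in
$5K$. Let $\pi_Kf$ be the $L_2(5K)$ projection of $f$ onto $\Pol_k$, and put
$f_K=\chi_K(f-\pi_Kf)$. The inequality
\[
 \sum_K\|f_K\|_{r,D}^2\le C\|f\|_r^2
\]
holds for $r=0$ by bounded overlap, and for $r=k+1$ by the Bramble--Hilbert lemma. By
interpolation it holds for $r=\sigma$. Since $r_K(f)=r_K(f_K)$ and
$\|f_K\|_s\le\|f_K\|_{s,D}\le D^{\sigma-s}\|f_K\|_{\sigma,D}$, the result follows from
the Cauchy--Schwarz inequality.
\end{proof}

The total error of the stage is
\[
 F=\sum_K\psi_K-E=(T_0E-E)-\sum_Kr_K\ \in\ \M(Y),
\]
where $T_0$ is $T_\xi$ with $\xi=0$. It satisfies
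\begin{equation}\label{F}
 \|F\|_{-s}\le C\eta e,\qquad
 \|F\|_{-s+t}\le C\eta h^{-t}e,\qquad
 \|F\|_{-s-t}\le C\eta D^te .
\end{equation}
The first bound follows from \eqref{near}, \eqref{local} and Lemma~\ref{atoms}, and the
second follows from the first by \eqref{inverse}. For the third, \eqref{Tbound} and
\eqref{highfreq} give $\|T_0E-E\|_{-s-t}\le Ch^te\le C\eta D^te$, while
Lemma~\ref{atoms} and \eqref{local} bound $\sum_Kr_K$.

It remains to sum over the stages. Given $c\in\R^X$, number the stages by $n\ge1$, and
let $j_n$, $E_n$, $e_n$, $F_n$ be the level and the quantities just defined. For the first
group let $E_0$ be its functional $\psi$, with $e_0=\|E_0\|_\phi$ and $F_0=0$. We estimate
$\ip{F_n}{F_{n'}}_\phi$ in two ways: by the first bound in \eqref{F}, and by pairing the
second bound for the coarser stage with the third bound for the finer one. This gives
\[
 |\ip{F_n}{F_{n'}}_\phi|\le C\eta^2\min\big\{1,\,2^{t(m-|j_n-j_{n'}|)}\big\}\,e_ne_{n'} .
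\]
There are $3^d$ stages on each level, so for fixed $n$ the minima sum over $n'$ to at most
$Cm$. Therefore
\[
 \Big\|\sum_nF_n\Big\|_\phi^2\le Cm\eta^2\sum_ne_n^2 .
\]
The $E_n$ are mutually orthogonal, and the sum of the $\psi_K(c_K)$ over all groups equals
$\sum_n(E_n+F_n)$. By \eqref{forms} and \eqref{local}, once $m\eta^2\le1$, both
$c^TLAL^Tc$ and $c^T\Sigma c$ differ from $\sum_ne_n^2$ by at most
$C\eta\sqrt m\sum_ne_n^2$. Finally $\eta\sqrt m\le C\rho^{-t/4}$ and
$\wA=L^{-1}\Sigma L^{-T}$. We have arrived at the main result, with $\gamma=t/4$.

\begin{theorem}\label{main}
Let $\Omega$ be a bounded Lipschitz domain, let $\phi$ satisfy \eqref{symbol} for some
real $s>d/2$, let $X$ satisfy \eqref{nets}, and let $k\ge\lfloor s\rfloor$. There are
positive constants $C$, $\gamma$ and $\rho_0$, depending only on
$\Omega,s,k,\tau,c_a,C_a$, such that for all $\rho=2^m\ge\rho_0$ and all $N$
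\[
 (1-\varepsilon)\wA\le A\le(1+\varepsilon)\wA,\qquad \varepsilon=C\rho^{-\gamma}<1 .
\]
The factors $L$ and $\Sigma$ have $O(\rho^d)$ non-zero entries in each row and are
computed in $O(N\rho^{2d})$ operations.
\end{theorem}

For fixed $\varepsilon$, then, $\wA^{-1}$ is a preconditioner that is built and applied in
$O(N)$ operations, and $n$ steps of the preconditioned conjugate gradient method reduce
the $A$-norm of the error by the factor $2\varepsilon^n$ or better. The same $\wA$ is an
optimal preconditioner for any kernel that satisfies only the two-sided bound on $a$ in
\eqref{symbol}, since the two kernel matrices are spectrally equivalent.

The theorem also has a statistical reading. A Gaussian vector with covariance $\wA$ can be
sampled in $O(N)$ operations by one sparse triangular solve. Furthermore, suppose that
some of the values on $X$ are predicted from others using $\wA$ in place of $A$. The true
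mean square error of each such predictor is at most $(1+\varepsilon)/(1-\varepsilon)$
times the optimal one.

\section{Examples of failure for lower degree}\label{sec_ex}

We now show that the degree in Theorem~\ref{main} cannot be reduced. Let $d\ge2$, take the
Mat\'ern kernel with $a(\omega)=\jb^{-2s}$, and suppose that $-1\le k<\lfloor s\rfloor$.
Put
\[
 \nu=s-d/2,\qquad \ell=\max\{k,\lfloor\nu\rfloor\},\qquad p(x)=x_1^{\ell+1}.
\]
Because $d\ge2$, we have $\ell+1\le s$. Throughout this section $\rho=2^m$ is fixed, with
$m>m_0$, and constants may depend on it.

We first examine a single prediction, rescaled to unit spacing. For $0\le h\le1$ let
\[
 q_h(\mu)=\int_{\R^d}(h^2+|\omega|^2)^{-s}|\widehat\mu|^2\,d\omega .
\]
If a finitely supported $\mu$ has its support shrunk by the factor $h>0$, the resulting
functional has squared $\phi$-norm $h^{2s-d}q_h(\mu)$. Also $q_0(\mu)$ is finite exactly
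when $\mu$ vanishes on $\Pol_{\lfloor\nu\rfloor}$.

Let $\mathcal Y$ be the family of $1$-separated subsets $Y$ of $[-3\rho/2,3\rho/2]^d$ such
that $\max_{[-1,1]^d}|\pi|\le C_2\max_Y|\pi|$ for all $\pi\in\Pol_\ell$, where $C_2$ is a
fixed constant. Every sequence in $\mathcal Y$ has a subsequence of constant cardinality
that converges point by point to a member of $\mathcal Y$. For $Y\in\mathcal Y$ put
\[
 U(Y)=\{x\in(-\rho/2,\rho/2)^d: \operatorname{dist}(x,Y)>1/2\}.
\]
This open set is not empty, because closed balls of radius $1/2$ with disjoint interiors
cannot cover a cube of side $\rho>2$ when $d\ge2$. For $x\notin Y$ let $\psi_{Y,x,h}$
minimise $q_h$ among the functionals $\delta_x-\delta_w$, $w\in\R^Y$, that vanish on
$\Pol_k$.

\begin{lemma}\label{generic}
There are $c,h_*>0$ such that, for every $Y\in\mathcal Y$ and $0<h\le h_*$, some
$x\in U(Y)$ satisfies $\psi_{Y,x,h}(p)^2\ge c\,q_h(\psi_{Y,x,h})$.
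\end{lemma}

\begin{proof}
Consider first $h=0$. The minimiser $\psi_{Y,x,0}$ vanishes on $\Pol_\ell$. On such
functionals $q_0(\delta_c)=\sum_{y,y'}c_yc_{y'}G(y-y')$, where $G$ is a non-zero multiple
of $|x|^{2\nu}$, or of $|x|^{2\nu}\log|x|$ if $\nu$ is an integer
\cite[Chapter~8]{Wendland}. The symmetry of the corresponding saddle-point matrix shows
that
\[
 \psi_{Y,x,0}(p)=p(x)-\pi(x)-\sum_{y\in Y}\alpha_yG(x-y),
\]
with $\pi\in\Pol_\ell$ and coefficients $\alpha_y$ that do not depend on $x$. The
right-hand side is real analytic on the connected set $\R^d\setminus Y$. If it vanished on
$U(Y)$, it would vanish identically. Since $G$ is not smooth at the origin, every
$\alpha_y$ would then be zero, and $p=\pi$, which is impossible. So
$\psi_{Y,x,0}(p)\ne0$ for some $x\in U(Y)$.

If the lemma were false, there would be $Y_n\to Y$ in $\mathcal Y$ and $h^{(n)}\to0$ for
which the supremum over $U(Y_n)$ of $\psi(p)^2/q_{h^{(n)}}(\psi)$, with
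$\psi=\psi_{Y_n,x,h^{(n)}}$, tends to zero. Choose $x\in U(Y)$ with
$\psi_{Y,x,0}(p)\ne0$. Then $x\in U(Y_n)$ for large $n$, and we write
$\psi_n=\psi_{Y_n,x,h^{(n)}}$.

By the norming inequality we can move $\psi_{Y,x,0}$ to $Y_n\cup\{x\}$, changing its
weights by $o(1)$, so that it still vanishes on $\Pol_\ell$. The Fourier transforms of
these competitors are bounded by $C\min\{1,|\omega|^{\ell+1}\}$. Dominated convergence
therefore gives
\[
 \limsup_{n\to\infty}q_{h^{(n)}}(\psi_n)\le q_0(\psi_{Y,x,0}).
\]
Since $q_h\ge q_1$, the weights of $\psi_n$ are bounded, by \eqref{coef}. By Fatou's lemma
every limit point of $(\psi_n)$ minimises $q_0$, and so equals $\psi_{Y,x,0}$. Thus
$\psi_n(p)$ has a non-zero limit while $q_{h^{(n)}}(\psi_n)$ stays bounded, a
contradiction.
\end{proof}

We build the points level by level, so that each $X_j$ is a maximal $h_j/2$-separated
subset of $\Omega$ containing $X_{j-1}$. Then \eqref{nets} holds with $\tau=1/2$. Suppose
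that $j>j_0+m$ and $h_j\le h_*$, and let $K$ be a cube of level $j$ and of the first
colour, with centre $z$ and with $3K\subset\Omega$. Its neighbour set is
$Y_K=X_{j-1}\cap3K$, which is already known. By Lemma~\ref{norming}, $(Y_K-z)/h_j$ belongs
to $\mathcal Y$ if $C_2$ is chosen large enough. We place a point $x_K\in K$ at the
position given by Lemma~\ref{generic}, do the same in every such cube, and only then
complete $X_j$. Undoing the scaling, we have
\begin{equation}\label{bad}
 \frac{\big|\psi_K(e_{x_K})\big((x_1-z_1)^{\ell+1}\big)\big|^2}
      {\|\psi_K(e_{x_K})\|_\phi^2}\ge c\,h_j^{2(\ell+1)-2s+d}.
\end{equation}
For all $j$ beyond some $j_1$ there are at least $ch_j^{-d}$ such cubes on level $j$.

Let $f_r\in\R^X$ hold the values of $x_1^r$, for $0\le r\le\ell+1$. By \eqref{vecchia} and
the Cauchy--Schwarz inequality in each block of $\Sigma$,
\[
 f_r^T\wA^{-1}f_r\ge\sum_K\frac{|\psi_K(e_{x_K})(x_1^r)|^2}{\|\psi_K(e_{x_K})\|_\phi^2},
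\]
where the sum is over the cubes just described, on all levels up to $J$. Each polynomial
$(x_1-z_1)^{\ell+1}$ is a combination of the $x_1^r$ with bounded coefficients. Hence
\eqref{bad} gives
\[
 \sum_{r=0}^{\ell+1}f_r^T\wA^{-1}f_r\ge c\sum_{j=j_1}^Jh_j^{-2(s-\ell-1)} .
\]
On the other hand, $f_r^TA^{-1}f_r$ is the least squared native space norm of an
interpolant. It is bounded independently of $J$, because $x_1^r$ agrees on $\Omega$ with a
smooth compactly supported function. The largest eigenvalue of $\wA^{-1}A$ is therefore at
least a constant times the last sum. The smallest is at most $1$, since
$\operatorname{tr}(\wA^{-1}A)=\operatorname{tr}(\Sigma^{-1}LAL^T)=N$. Recalling that
$N\asymp h_J^{-d}$, we obtain the following result.

\begin{theorem}\label{lower}
Let $d\ge2$, $a(\omega)=\jb^{-2s}$ and $-1\le k<\lfloor s\rfloor$, and put
$\ell=\max\{k,\lfloor s-d/2\rfloor\}$. For every $\rho=2^m$ with $m>m_0$ there are $c>0$
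and sets $X_0\subset X_1\subset\cdots$ satisfying \eqref{nets} with $\tau=1/2$ such that,
for $X=X_J$ and all large $J$,
\[
 \frac{\lambda_{\max}(\wA^{-1}A)}{\lambda_{\min}(\wA^{-1}A)}\ge
 \begin{cases}
  c\,N^{2(s-\ell-1)/d}&\text{if }\ell+1<s,\\
  c\,\log N&\text{if }\ell+1=s .
 \end{cases}
\]
\end{theorem}

As an example, take the exponential covariance in the plane, for which $s=3/2$. Without
polynomial constraints the condition number can grow like $N^{1/2}$, however large the
fixed value of $\rho$. If the predictors reproduce linear polynomials,
Theorem~\ref{main} brings it as close to $1$ as we wish. The constant $c$ depends on
$\rho$ and may be very small, so the growth need not be visible for moderate $N$.

\section{Conclusions}\label{concl}

We have used inf-sup conditions to show that a Vecchia
approximation can reach any prescribed relative spectral accuracy with a number of
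neighbours that does not depend on the number of points. The result holds for Mat\'ern
kernels of every smoothness on quasi-uniform points in a Lipschitz domain. The only change
to the usual grouped scheme is that each local prediction solves the saddle-point system
\eqref{saddle} with polynomials of degree $\lfloor s\rfloor$. In dimensions $d\ge2$ no
smaller degree will do.

The exponent $\gamma$ is not explicit, and the number of neighbours grows like a power of
$1/\varepsilon$. For the Dirichlet problems treated in \cite{SKO}, the bound given there
has a better dependence on $\varepsilon$ and controls a stronger measure of error, at the
price of growth with $N$. We have not treated points that fail to be quasi-uniform, nor the
ungrouped nearest-neighbour scheme, and we report no numerical experiments.

\end{document}
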